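# Dipolar condensates in a thin toroidal trap: sharp symmetry-breaking threshold and density profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar condensate in a toroidal trap, polarized in the plane of the ring, has two density peaks. Simulations show that one of them disappears when the scattering length $a$ is lowered. We prove this symmetry breaking for the three-dimensional Gross–Pitaevskii functional and locate it sharply in a thin ring. For radius $R$, transverse oscillator length $l$ and dipolar length $a_{dd}$, the threshold is $1-a_c/a_{dd}\sim\frac32(l/R)\sqrt{\ln(R/l)}$. It is independent of the atom number over a wide range. Across it, the limiting population imbalance jumps from zero to one. We find the energy and density profile of both phases. In part of the range of atom numbers, we also prove that the ground state is unique and exactly symmetric all the way down to the asymptotic threshold.

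## I. Introduction

Dipoles polarized in the plane of a ring lie head to tail in two opposite arcs and side by side in the other two. Abad, Guilleumas, Mayol, Pi and Jezek [1] solved the Gross–Pitaevskii (GP) equation numerically for $^{52}$Cr in this geometry. They found two equal density peaks, which gave way to a single peak for scattering lengths below 13 Bohr radii.

The two-peak state was later shown to act as a self-induced Josephson junction [2]. Zajec and Wunner [3] found the one-peak state numerically for $^{164}$Dy, in a strip along the stability border. Stability and persistent currents in annuli were studied numerically and variationally in Ref. [4]. For a one-dimensional ring model, Zöllner and collaborators [5] obtained few-body ground states, clustered states, and a local-density profile for repulsive effective coupling.

On the rigorous side, the ground state is unique for $a\ge a_{dd}$, while for $a<a_{dd}$ the energy is unbounded below [6]. In the latter case a harmonic trap can support local minimizers [7]. Dimension reduction has been studied for straight geometries [8], and symmetry breaking in ring potentials has been proved for attractive contact interactions in two dimensions [9]. To our knowledge, the transition of Ref. [1] has not been proved, and no asymptotically exact formula for its position is known.

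Here we provide both. For radial and axial oscillator lengths $l_r,l_z\ll R$, the transition occurs at

$$
1-\frac{a_c}{a_{dd}}\sim\frac{3l_z}{R}\left[\frac{l_r}{2(l_r+l_z)}\,\ln\frac{R}{\sqrt{l_rl_z}}\right]^{1/2}. \tag{1}
$$

Two dipolar energy costs compete. A long peak must follow the ring away from the polarization axis, while a short peak has a large magnetostatic energy. Together they give a harmonic oscillator quadratic form acting on the *density*. The symmetry breaks when this form loses positivity.

The logarithm comes from the known $k^2\ln k$ term of the quasi-one-dimensional dipolar kernel [10]. We also use the electrostatic form of the dipolar energy [11] and the convexity of the kinetic energy in the density [12]. No variational ansatz or reduced model is assumed.

Section II sets up the problem. Section III states the theorem and derives the threshold and profiles. Section IV proves uniqueness, and Sec. V discusses the scope of the results.

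## II. Theoretical framework

Consider $N$ atoms of mass $m$, polarized along $y$, in a trap with symmetry axis $z$. We measure lengths in units of $R$ and energies in units of $\hbar^2/2mR^2$. Unlabelled norms are $L^2$ norms. For $\|\psi\|=1$ and $\rho=|\psi|^2$, the GP energy per atom is

$$
E[\psi]=\int\big(|\nabla\psi|^2+V\rho\big)+\frac G2\big[3D(\rho)-\delta\|\rho\|^2\big],
\qquad G=\frac{8\pi Na_{dd}}{R},\quad \delta=1-\frac a{a_{dd}},
$$

where

$$
D(\sigma)=\int\frac{k_y^2}{|k|^2}|\hat\sigma|^2\frac{d^3k}{(2\pi)^3}
=\sup_\Phi\Big\{2\int\sigma\,\partial_y\Phi-\|\nabla\Phi\|^2\Big\}. \tag{2}
$$

We use cylindrical coordinates $(r,\theta,z)$, with $\theta=0$ on the positive $x$ axis, and write $\xi=(r-1,z)$. The trap is $V=h^{-4}U(\xi)$, where $U$ is fixed, continuous and even in $z$. We assume

$$
U\ge c|\xi|^2,\qquad U=U_2+O(|\xi|^3)\ \text{ as }\xi\to0,\qquad
U_2=\frac{\xi_1^2}{\alpha^4}+\frac{\xi_2^2}{\beta^4},\quad\alpha\beta=1 .
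$$

Thus $l_r=\alpha hR$ and $l_z=\beta hR$. The harmonic-plus-Gaussian trap of Ref. [1] has this form once its minimum is subtracted. The thin-ring limit $h\to0$ amounts to multiplying the whole potential by a large factor.

Let $E_0$ be the lowest eigenvalue of $H_0=-\Delta+V$, and put $T(\psi)=\langle\psi,(H_0-E_0)\psi\rangle\ge0$. Since there is no global minimum for $\delta>0$, we exclude collapsed states, as in Ref. [7]. A *ground state* is a minimizer of $E$ on

$$
\mathcal A=\{\psi:\ \|\psi\|=1,\ \|\nabla\psi\|^2\le2E_0\}.
$$

We will see that the kinetic energy constraint is inactive and can be greatly relaxed.

The relevant scales are

$$
\nu=\frac{\beta}{\alpha+\beta},\qquad L=\frac12\ln\frac1h,\qquad w=\Big(\frac{h^2L}{\nu}\Big)^{1/4},\qquad \delta_h=3\nu w^2,
$$

$$
D_0=\frac{\nu w^2}{2\pi h^2}=\frac{L}{2\pi w^2},\qquad \varepsilon=\frac{3GD_0}{2w}.
$$

Here $w$ will be the angular width of a peak, and $\delta_h$ is the right side of Eq. (1). Note that $w^2\asymp h\sqrt L$ and $\ell:=\ln(w/h)\sim L$. With $\sigma=\sqrt w\,\rho$ we have the identity

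$$
\frac{E[\psi]-E_0}{\varepsilon}=\frac{T(\psi)}\varepsilon+\frac{D(\sigma)}{D_0}-\frac{\delta}{\delta_h}\,2\pi h^2\|\sigma\|^2 . \tag{3}
$$

The line density is $n(\theta)=\int\rho\,r\,dr\,dz$. With $\theta_+=0$ and $\theta_-=\pi$, we define

$$
n_\pm(Y)=w\,n(\theta_\pm+wY)\quad\text{for }|wY|<\pi/2,
$$

and extend these functions by zero. The population imbalance is $Z=\int n_+-\int n_-$.

Constants in $\lesssim$ are independent of $h$. An auxiliary parameter $M\ge1$ is held fixed in every $o(1)$.

## III. Ground state

### A. Limiting profiles and main result

Define

$$
q_\lambda(F)=\int_{\mathbb R}\big[F'^2+(Y^2-\lambda)F^2\big]dY,\qquad
e_1(\lambda)=\min\Big\{q_\lambda(F):F\ge0,\ \int F=1\Big\}.
$$

**Lemma 1.** *There is a unique minimizer $F_\lambda$, and $e_1(\lambda)$ has the sign of $1-\lambda$. For $\lambda<1$,*

$$
e_1(\lambda)=\frac{2\,\Gamma\big(\frac{3-\lambda}4\big)}{\pi\,\Gamma\big(\frac{1-\lambda}4\big)},\qquad
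F_\lambda(Y)=e_1(\lambda)\int_0^\infty\frac{e^{\lambda t-\frac12Y^2\tanh2t}}{\sqrt{\cosh2t}}\,dt. \tag{4}
$$

*For $\lambda>1$, $F_\lambda$ is even, nonincreasing in $|Y|$, and supported in a finite interval $[-Y_0,Y_0]$. There it solves*

$$
-F''+(Y^2-\lambda)F=e_1(\lambda),\qquad F(\pm Y_0)=F'(\pm Y_0)=0. \tag{5}
$$

*Proof.* Let $H=-\partial_Y^2+Y^2$. Its form domain embeds compactly in $L^1\cap L^2$. Nash's inequality $\|F\|^3\lesssim\|F'\|\,\|F\|_1^2$ bounds minimizing sequences, so a minimizer exists. The lowest eigenvalue of $H$ is $1$ and is simple, with a positive eigenfunction. This gives the sign of $e_1$ and settles $\lambda=1$.

For $\lambda<1$, Cauchy–Schwarz gives $1\le q_\lambda(F)\int(H-\lambda)^{-1}1$, with equality only if $F\propto(H-\lambda)^{-1}1$. By Mehler's formula, $(H-\lambda)^{-1}1$ is the positive integral in (4). Its integral over $Y$ is

$$
\sqrt{2\pi}\int_0^\infty \frac{e^{\lambda t}\,dt}{\sqrt{\sinh 2t}}=\frac{\pi\,\Gamma(\frac{1-\lambda}4)}{2\,\Gamma(\frac{3-\lambda}4)} .
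$$

For $\lambda>1$, strict rearrangement [13] shows that a minimizer is even and nonincreasing in $|Y|$. It satisfies $(H-\lambda)F\ge e_1$ in distributions, with equality on $\{F>0\}=(-Y_0,Y_0)$. If $Y_0=\infty$, then $F''\ge|e_1|$ for large $Y$, which is impossible. The inequality also excludes corners at $\pm Y_0$, so (5) holds.

Suppose $F_1,F_2$ are minimizers with endpoints $Y_1\le Y_2$. Expanding $q_\lambda(F_1)$ about $F_2$ and using (5) gives $q_\lambda(F_1-F_2)=0$. Their average is therefore a minimizer, and it solves (5) on $(-Y_2,Y_2)$. Hence so does $F_1$, and equality of the Cauchy data at $Y_2$ gives $F_1=F_2$. ∎

Two peaks with masses $s$ and $1-s$ have least total energy $[s^2+(1-s)^2]e_1(\lambda)$. The minimum over $s$ is

$$
e(\lambda)=\begin{cases}e_1(\lambda)/2,&\lambda\le1,\\ e_1(\lambda),&\lambda\ge1.\end{cases} \tag{6}
$$

It is attained only at $s=1/2$ if $\lambda<1$, and only at $s=0,1$ if $\lambda>1$.

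**Theorem.** *Let $h\to0$ with $\delta/\delta_h\to\lambda\in\mathbb R$ and $h^{1/2}\lesssim G\lesssim h^{-1/5}$. For small $h$, ground states exist and satisfy $\|\nabla\psi\|^2<2E_0$. Up to a constant phase, they are positive solutions of the GP equation. For every choice of ground states:*

*(a) $(E-E_0)/\varepsilon\to e(\lambda)$.*

*(b) If $\lambda<1$, then $n_\pm\to F_\lambda/2$ in $L^1(\mathbb R)$. In particular, $Z\to0$.*

*(c) If $\lambda>1$, then $n_+\to F_\lambda$ and $n_-\to0$ in $L^1(\mathbb R)$, after reflecting $x\to-x$ where necessary. In particular, $|Z|\to1$, and every ground state breaks the reflection symmetry.*

*(d) If $\lambda<1$ and also $G\lesssim h^{1/3}$, then for small $h$ the positive ground state is unique. It is therefore even in $x$, $y$ and $z$.*

Parts (a)–(c) include tightening the trap at any fixed $N$ and $R$.

### B. Transverse confinement

Let

$$
e_0=\alpha^{-2}+\beta^{-2},\qquad p(\xi)=\pi^{-1}e^{-\xi_1^2/\alpha^2-\xi_2^2/\beta^2},\qquad p_h=h^{-2}p(\xi/h).
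$$

Fix a smooth cutoff $\chi(|\xi|)$, equal to $1$ for $|\xi|\le1/4$ and to $0$ for $|\xi|\ge1/2$. Put $\phi=\chi\sqrt{p_h/r}$ and $P=\phi^2$.

**Lemma 2.** *We have $E_0=e_0h^{-2}+O(h^{-1})$. A real normalized $\psi$ with $T(\psi)\le h^{-2}$ can be written as $\psi=u(\theta)\phi+\eta$, where $u$ is a real trigonometric polynomial of degree at most $1/h$ and*

$$
\|\nabla\eta\|^2+h^{-2}\|\eta\|^2\lesssim T(\psi)+h^{-4/3}. \tag{7}
$$

*Proof.* If $\psi$ is supported in $|\xi|\le1/2$ and $\Psi=\sqrt r\,\psi$, then

$$
\langle\psi,H_0\psi\rangle=\int\Big[|\nabla_\xi\Psi|^2+\frac{|\partial_\theta\Psi|^2}{r^2}+\Big(V-\frac1{4r^2}\Big)\Psi^2\Big]d\xi\,d\theta. \tag{8}
$$

Testing with $\phi$ gives the upper bound on $E_0$.

The normalized lowest eigenfunction $\psi_0$ of $H_0$ obeys $\int|\xi|^2\psi_0^2\lesssim h^2$. Testing its equation with $|\xi|^2\psi_0$ gives $\int(V-E_0)|\xi|^2\psi_0^2\le1$. Hence $\int|\xi|^4\psi_0^2\lesssim h^4$ and $\int|\xi|^3\psi_0^2\lesssim h^3$. Since $T(\chi\psi_0)=\int|\nabla\chi|^2\psi_0^2=O(1)$, applying (8) to $\chi\psi_0$ gives the lower bound.

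Now put $d=h^{2/3}$. Take smooth nonnegative cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|\xi|\le d$ and $\chi_1=0$ for $|\xi|\ge2d$. The localization formula gives

$$
T(\chi_1\psi)+T(\chi_2\psi)\le T(\psi)+Cd^{-2}.
$$

On the support of $\chi_2$ we have $V-E_0\ge h^{-2}$. Therefore $(1-\chi_1)\psi=\frac{\chi_2}{1+\chi_1}\chi_2\psi$ satisfies (7).

For $\Psi=\sqrt r\chi_1\psi$, replacing $V$ by $h^{-4}U_2$ in (8) costs $O(dh^{-2})$. Thus the nonnegative operator

$$
-\Delta_\xi+h^{-4}U_2-e_0h^{-2}-\tfrac12\partial_\theta^2
$$

has expectation $\lesssim T(\psi)+h^{-4/3}$ in $\Psi$. Let $u\sqrt{p_h}$ be the projection of $\Psi$ onto the modes $e^{ij\theta}\sqrt{p_h}$ with $|j|\le1/h$. On their orthogonal complement, the operator dominates a constant times $-\Delta_{\xi,\theta}+h^{-2}$. Multiplying the remainder by $\chi/\sqrt r$ completes the proof. ∎

The next estimate provides the barrier against collapse.

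**Lemma 3.** *For $\delta\le1$ and $\|\psi\|=1$,*

$$
3D(\rho)-\delta\|\rho\|^2\ge-C\delta_+^{3/2}\|\nabla\psi\|^3 .
$$

*Proof.* Assume $\delta>0$. The multiplier $3k_y^2/|k|^2-\delta$ is at least $-\delta$, and it is negative only if $|k_y|\le\sqrt\delta\,|k_\perp|$, where $\perp$ refers to $(x,z)$. Bound $|\hat\rho|$ by the $y$-integral of the modulus of the partial Fourier transform in $(x,z)$. Integrating over $k_y$ and using Minkowski's inequality bounds the negative contribution by

$$
C\delta^{3/2}\Big(\int\|\rho(y,\cdot)\|_{\dot H^{1/2}(\mathbb R^2)}\,dy\Big)^2 .
$$

On each plane, the Sobolev inequalities give

$$
\|\rho\|_{\dot H^{1/2}}\lesssim\|\nabla_\perp\rho\|_{4/3}\lesssim\|\psi\|_4\|\nabla_\perp\psi\|\lesssim\|\psi\|^{1/2}\|\nabla_\perp\psi\|^{3/2}.
$$

Hölder's inequality in $y$ finishes the proof. ∎

### C. Dipolar energy of a thin ring

We measure departures from the transverse Gaussian profile by

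$$
\|\tau\|_*^2=h^2\|\tau\|^2+\int\Big(\int_{|\xi|<w}|\tau|\,d\xi\Big)^2d\theta .
$$

For a function $f(\theta)$, set $F_h^\pm(Y)=\sqrt w\,f(\theta_\pm+wY)$ for $|wY|<\pi/2$, and zero elsewhere. Functions in this subsection are real but may change sign.

**Lemma 4.** *(i) Let $\sigma=fP+\tau$ satisfy*

$$
\|f\|\lesssim1,\qquad\|\tau\|_*\to0,\qquad D(\sigma)\lesssim D_0,\qquad
\min\{\|\nabla\sigma\|,\|\nabla(fP)\|\}\lesssim h^{-2}.
$$

*Then, along a subsequence, $F_h^\pm\to F_\pm$ strongly in $L^2(\mathbb R)$, and*

$$
2\pi h^2\|\sigma\|^2\to\sum_\pm\|F_\pm\|^2,\qquad
\liminf\frac{D(\sigma)}{D_0}\ge\sum_\pm q_0(F_\pm). \tag{9}
$$

*(ii) If $F_h^\pm=F_\pm\in C_c^\infty(\mathbb R)$ are fixed, then $\limsup D(fP)/D_0\le\sum_\pm q_0(F_\pm)$.*

*Proof. Step 1: localization near $\theta_\pm$.* The frequencies $|k|>M/h$ contribute at most $(C/M+o(1))/h$ to $\|\sigma\|$. On the remaining frequencies, $|e^{isk_y}-1|\le(sM/h)|k_y|/|k|$. Taking $s=h/(M^2w)$ and using $D(\sigma)^{1/2}\lesssim w/h$ gives

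$$
h\,\|(fP)(\cdot+se_y)-fP\|\le C/M+o(1).
$$

Near the ring, this translation changes $r$ by $s\sin\theta+O(s^2)$, and $s^2=o(h)$. It therefore moves the set $\{|\xi|\le Mh,\ |\sin\theta|\ge4M^3w\}$ into $\{|\xi|\ge2Mh\}$. On the latter set, the norm of $hfP$ is $O(e^{-cM^2})$. Hence

$$
\|f\|_{L^2(|\sin\theta|\ge4M^3w)}\le C/M+o(1). \tag{10}
$$

*Step 2: test potentials.* An angular integration gives

$$
\sup_{\Theta\in C_c^\infty(\mathbb R^2)}\int\big(2p\,\partial_1\Theta-|\nabla\Theta|^2\big)
=\int\frac{q_1^2}{|q|^2}|\hat p|^2\frac{d^2q}{(2\pi)^2}=\frac\nu{2\pi}.
$$

We can thus choose $\Theta$, odd in $\xi_1$, with $\int p\,\partial_1\Theta=\int|\nabla\Theta|^2=\nu'/2\pi$ and $\nu'$ arbitrarily close to $\nu$. Put

$$
\Theta_h=h\Theta(\xi/h),\qquad \Lambda=\min\{1,\ \ell^{-1}\ln_+(w/|\xi|)\}.
$$

Then $\int|\nabla\Lambda|^2d\xi=2\pi/\ell$, $\int\Lambda^2d\xi\lesssim w^2/\ell^2$ and $\int p_h\Lambda\,d\xi\to1$.

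Consider $\Phi=A(\theta)\Lambda+B(\theta)\Theta_h$. On its support the metric is flat up to a factor $1+O(w)$, and the flat cross terms vanish by parity. Therefore

$$
\|\nabla\Phi\|^2\le(1+Cw)\Big[\frac{2\pi}\ell\|A\|^2+\frac{\nu'h^2}{2\pi}\|B\|^2+\frac{Cw^2}{\ell^2}\|A'\|^2+Ch^4\|B'\|^2\Big]. \tag{11}
$$

We have $\partial_y=\sin\theta\,\partial_1+r^{-1}\cos\theta\,\partial_\theta$. If $A$ is supported in $|\sin\theta|\le Mw$, then

$$
\int\sigma\,\partial_y(A\Lambda)=\int fA'\cos\theta\,d\theta+o(1)\big(\|A'\|+\|A\|/w\big). \tag{12}
$$

Indeed, the radial derivative pairs to zero with $fP$ by parity. The angular derivative pairs with $\tau$ to at most $\|\tau\|_*\|A'\|$. The radial derivative pairs with $\tau$ to at most $CMw\ell^{-1/2}\|\tau\|\|A\|\lesssim M\|\tau\|_*\|A\|/w$.

Similarly, for any $B$, Cauchy–Schwarz gives

$$
\int\sigma\,\partial_y(B\Theta_h)=\frac{\nu'}{2\pi}\int fB\sin\theta\,d\theta
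+O\big(\|\tau\|_*\|B\sin\theta\|+h\|B'\|\big). \tag{13}
$$

*Step 3: strong convergence.* Take $A=\sqrt w\,\gamma((\theta-\theta_\pm)/w)$ with $\gamma\in H_0^1(-M,M)$, and $B=0$. Combining $|\int\sigma\partial_y\Phi|\le D(\sigma)^{1/2}\|\nabla\Phi\|$ with (11) and (12) yields

$$
\Big|\int F_h^\pm\gamma'\Big|\le C\|\gamma\|+o(1)\|\gamma'\|.
$$

By the Hahn–Banach theorem, this functional equals $\int g_h\gamma+\int j_h\gamma'$, with $\|g_h\|\le C$ and $\|j_h\|\to0$. Thus $F_h^\pm-j_h$ is bounded in $H^1(-M,M)$. Rellich's theorem and (10) give a subsequence converging in $L^2(\mathbb R)$. The first part of (9) follows because $\int p^2=1/2\pi$.

*Step 4: lower bound.* For $\gamma_\pm,\zeta_\pm\in C_c^\infty(\mathbb R)$, choose near $\theta_\pm$

$$
A=\pm D_0\sqrt w\,\gamma_\pm(Y),\qquad B=\pm h^{-2}\sqrt w\,\zeta_\pm(Y),\qquad Y=(\theta-\theta_\pm)/w .
$$

All errors in (11)–(13) are $o(D_0)$, since $D_0\asymp\sqrt L/h$. Equation (2) then gives

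$$
\liminf\frac{D(\sigma)}{D_0}\ge\sum_\pm\int\Big[2F_\pm\gamma_\pm'-\gamma_\pm^2+\frac{\nu'}\nu\big(2YF_\pm\zeta_\pm-\zeta_\pm^2\big)\Big]dY.
$$

Optimizing over the test functions and letting $\nu'\to\nu$ proves (9).

*Step 5: upper bound.* The two peaks have bounded $L^1$ norms and stay a fixed distance apart. Their mutual contribution to $D$ is $O(1)=o(D_0)$, so it suffices to treat the peak at $\theta_+$.

On a ball of radius $Cw$ about $(1,0,0)$, the coordinates $(\xi_1,\theta,\xi_2)$ agree with a global diffeomorphism of $\mathbb R^3$ whose derivative is $\mathrm{Id}+O(w)$. To construct it, cut off their nonlinear part. Let $\tilde\Phi$ denote an arbitrary $\Phi$ in these coordinates. Then $\|\nabla\tilde\Phi\|=(1+O(w))\|\nabla\Phi\|$, and

$$
\int fP\,\partial_y\Phi=\int_{\mathbb R^3}fp_h\,(\theta\,\partial_1\tilde\Phi+\partial_\theta\tilde\Phi)\,d\xi\,d\theta+O(w^2/h)\|\nabla\Phi\| .
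$$

Here we used $|\sin\theta-\theta|+|r^{-1}\cos\theta-1|\lesssim w^2+|\xi|$. The Gaussian tails outside the ball are exponentially small.

Since $w^2/h=o(\sqrt{D_0})$, we obtain

$$
D(fP)\le(1+o(1))\int\frac{q_1^2|\widehat{\theta f}(k)|^2+k^2|\hat f(k)|^2}{k^2+|q|^2}\,|\hat p(hq)|^2\,\frac{dk\,d^2q}{(2\pi)^3}+o(D_0).
$$

The cross term has vanished because it is odd in $q_1$. The first term is at most $\nu\|\theta f\|^2/(2\pi h^2)=D_0\|YF_+\|^2$. For the second, use

$$
\int\frac{|\hat p(hq)|^2}{k^2+|q|^2}\frac{d^2q}{(2\pi)^2}\le\frac1{2\pi}\ln_+\frac1{h|k|}+C
\le\frac{\ell+\big|\ln|wk|\big|}{2\pi}+C .
$$

It contributes at most $D_0(\|F_+'\|^2+o(1))$, which proves (ii). ∎

### D. Symmetry breaking

We now prove existence and parts (a)–(c) of the theorem.

*Trial states.* Choose real $v_\pm\in C_c^\infty(\mathbb R)$ with $\sum\|v_\pm\|^2=1$, and take

$$
\psi=w^{-1/2}\sum_\pm v_\pm\big((\theta-\theta_\pm)/w\big)\,\phi .
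$$

Its normalization error is exponentially small. By (8) and Lemma 2, $T(\psi)=O(h^{-1})$, so the normalized state lies in $\mathcal A$. Moreover $T(\psi)=o(\varepsilon)$, because $G\gtrsim h^{1/2}$ implies $\varepsilon\gtrsim h^{-1}L^{1/4}$.

Squares of $C_c^\infty$ functions are dense among the nonnegative functions in the form domain of $q_0$. Equation (3) and Lemma 4(ii), with $F_\pm=v_\pm^2$, therefore give

$$
\limsup\frac{\inf_{\mathcal A}E-E_0}{\varepsilon}\le e(\lambda). \tag{14}
$$

*Existence.* A minimizing sequence in $\mathcal A$ is bounded in $H^1$ and has bounded second moment. It is therefore compact in $L^2\cap L^4$, and a minimizer exists. By (14) and Lemma 3, every minimizer satisfies

$$
T(\psi)\lesssim\varepsilon+G\delta_h^{3/2}h^{-3}\lesssim\varepsilon\sqrt L\lesssim t:=h^{-17/10}L=o(h^{-2}). \tag{15}
$$

Hence $\|\nabla\psi\|^2\le E_0+T(\psi)<2E_0$, and

$$
(-\Delta+V+W)\psi=\mu\psi,\qquad W=G\,(3\partial_y^2\Delta^{-1}\rho-\delta\rho)\in L^2. \tag{16}
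$$

The function $|\psi|$ is also a minimizer, and it is positive by Harnack's inequality [14]. Equality of the kinetic energies of $\psi$ and $|\psi|$ forces a constant phase. From now on $\psi>0$.

Lemma 3 also gives $E\ge3E_0/2$ whenever $2E_0\le\|\nabla\psi\|^2\le cG^{-2}\delta_h^{-3}$, for a small constant $c$. Any cutoff in this range thus defines the same ground states.

*Transverse remainder.* Apply Lemma 2 and write $\rho=fP+\tau$, with $f=u^2$ and $\tau=2u\phi\eta+\eta^2$. We have $\|\eta\|^2\lesssim h^2t\to0$ and $\|\nabla\eta\|^2\lesssim t$. It follows that

$$
\|\tau\|_1\to0,\qquad\|n-f\|_1\to0,\qquad\int f\,d\theta\to1 .
$$

The Gagliardo–Nirenberg inequality gives $\|\eta^2\|^2\lesssim\|\eta\|\|\nabla\eta\|^3\lesssim ht^2$. The function $n_\eta(\theta)=\int_{|\xi|<w}\eta^2d\xi$ satisfies

$$
\int n_\eta\,d\theta\lesssim h^2t,\qquad \sup n_\eta\lesssim\|\eta\|^2+\|\eta\|\|\nabla\eta\|\lesssim ht .
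$$

Thus $\|\eta^2\|_*^2\lesssim h^3t^2=o(1/w)$. Cauchy–Schwarz gives $\|u\phi\eta\|_*^2\lesssim\|f\|\,\|\eta^2\|_*$. Consequently

$$
\|\tau\|_*=o(K),\qquad K:=\max\{\|f\|,w^{-1/2}\}.
$$

Since $f$ has degree at most $2/h$, we also have $\|\nabla(fP)\|\lesssim Kh^{-2}$. Finally, (14) and $T\ge0$ imply

$$
D(\rho)\lesssim\delta_h\|\rho\|^2+\varepsilon/G\lesssim D_0K^2 .
$$

Lemma 4(i) therefore applies to $\rho/K$.

*Height of the peaks.* Suppose $wK^2\to\infty$ along a subsequence. The rescaled profiles of $\rho/K$ then have total squared $L^2$ norm $1$, while their $L^1$ norms are $O(w^{-1/2}/K)\to0$. This contradicts their strong $L^2$ convergence. Hence $K\asymp w^{-1/2}$, and

$$
\|\rho\|^2\lesssim\frac1{h^2w},\qquad D(\rho)\lesssim\frac w{h^2}. \tag{17}
$$

We may now apply Lemma 4(i) to $\sqrt w\rho$. Along a subsequence, the profiles $wf(\theta_\pm+wY)$ converge in $L^2$ to limits $F_\pm\ge0$. By (3),

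$$
\liminf\frac{E-E_0}\varepsilon\ge q_\lambda(F_+)+q_\lambda(F_-). \tag{18}
$$

*No mass is lost.* Let $\zeta(\theta)\in[0,1]$ vanish for $|\sin\theta|\le Mw$ and equal $1$ for $|\sin\theta|\ge2Mw$, with $|\zeta'|\lesssim1/(Mw)$. For $\Phi=\zeta\Theta_h/\sin\theta$,

$$
\partial_y\Phi=\zeta\,(\partial_1\Theta)(\xi/h)+O(h/w^2),\qquad\|\nabla\Phi\|^2\lesssim\frac{h^2}{Mw}.
$$

Using $h/w^2\to0$, $\|\tau\|_1\to0$ and (17), we find

$$
\frac{\nu'}{2\pi}\int f\zeta\,d\theta\le D(\rho)^{1/2}\|\nabla\Phi\|+o(1)\le CM^{-1/2}+o(1).
$$

Therefore $n_\pm\to F_\pm$ in $L^1$, and $\int F_++\int F_-=1$.

The right side of (18) is now at least $e(\lambda)$. Comparison with (14) shows that $(F_+,F_-)$ attains the minimum (6). By Lemma 1, it equals $(F_\lambda/2,F_\lambda/2)$ for $\lambda<1$, and either $(F_\lambda,0)$ or $(0,F_\lambda)$ for $\lambda>1$. The argument applies to every subsequence, which proves (a)–(c). ∎

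## IV. Uniqueness of the symmetric state

For $0<\lambda<1$ the interaction is not positive definite, so the usual convexity proof of uniqueness fails. We prove (d) by applying Lemma 4 to the difference of two ground-state densities.

Suppose that along a sequence $h\to0$ there are distinct positive ground states $\psi_1,\psi_2$. Put

$$
\varrho=\psi_1^2+\psi_2^2,\qquad\sigma=\psi_1^2-\psi_2^2,\qquad b=\sigma/\varrho .
$$

The identity

$$
\|\nabla\psi_1\|^2+\|\nabla\psi_2\|^2-\|\nabla\sqrt\varrho\|^2=\int\frac{\varrho|\nabla b|^2}{4(1-b^2)}
$$

shows that $\sqrt{\varrho/2}\in\mathcal A$. Its energy cannot be lower than that of $\psi_1$ and $\psi_2$, so

$$
\int\varrho|\nabla b|^2+3G\,D(\sigma)\le G\delta\|\sigma\|^2 . \tag{19}
$$

### A. Local shape of the ground states

Let $W_j,\mu_j$ be as in (16). Equations (14) and (15), with $\mu_j=2E-E_0-T(\psi_j)$ and part (a), give $h^2\mu_j\to e_0$. By (17) and $G\lesssim h^{1/3}$,

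$$
h^{1/2}\|W_j\|\lesssim G\,(w/h)^{1/2}\to0 . \tag{20}
$$

The left side is the $L^2$ norm of $h^2W_j$ when lengths are measured in units of $h$.

In three dimensions, the subsolution and Harnack estimates hold uniformly for potentials bounded locally in $L^2$ [14]. Dropping $V\ge0$ and applying the subsolution estimate on balls of radius $h$ gives $\|\varrho\|_\infty\lesssim h^{-3/2}\|\varrho\|$. Together with (17) and (19), this yields

$$
h^2\int\varrho^2|\nabla b|^2\lesssim Gw^{3/2}h^{-1/2}\|\sigma\|^2\lesssim h^{1/2}\|\sigma\|^2. \tag{21}
$$

Now rescale $\psi_j$ by $h$ about any sequence of points on the circle $\xi=0$, aligning the axes with the ring. Normalize its central value to one. Harnack's inequality, (20) and local $H^2$ estimates give a locally uniform subsequential limit. It is a positive solution of $(-\Delta+U_2-e_0)\Psi=0$ on $\mathbb R^3$.

Writing $\Psi=\sqrt p\,v$, we have $\nabla\cdot(p\nabla v)=0$. Testing with $\zeta^2/v$ gives

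$$
\int p\,\zeta^2|\nabla\ln v|^2\le4\int p\,|\nabla\zeta|^2 .
$$

For cutoffs $\zeta$ of growing radius the right side tends to zero, because $p$ is integrable in the two transverse directions. Thus $v$ is constant. Since the base points were arbitrary, there is a positive function $n_0$ such that

$$
\varrho=n_0(\theta)\,P\,(1+o(1)) \tag{22}
$$

uniformly on $I_M=\{|\xi|<Mh\}$, for each fixed $M$.

### B. Difference of the densities

Equation (16) implies

$$
\Delta\varrho/\varrho\ge2\big(V-Ch^{-2}-|W_1|-|W_2|\big).
$$

For a compactly supported Lipschitz function $\zeta$, integration by parts gives

$$
\int\varrho^2|\nabla(\zeta b)|^2=\|\nabla(\zeta\sigma)\|^2+\int\frac{\Delta\varrho}{\varrho}\,\zeta^2\sigma^2 .
$$

By (20) and the Sobolev inequality, $\int|W_j|g^2\le o(1)(\|\nabla g\|^2+h^{-2}\|g\|^2)$ for all $g\in H^1$.

Set $\omega=|\xi|/h$. Combining these relations with (21), we obtain

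$$
h^2\|\nabla(\zeta\sigma)\|^2+\|\omega\zeta\sigma\|^2\lesssim\|\sigma\|^2+\|\zeta\sigma\|^2
$$

whenever $0\le\zeta\le L$ and $|\nabla\zeta|\lesssim1/h$. A cutoff at infinity removes the assumption of compact support. Choosing first $\zeta=1$ and then $\zeta=\zeta_1:=\min\{1+\omega,L\}$ gives

$$
h\|\nabla\sigma\|+\|\omega\zeta_1\sigma\|\lesssim\|\sigma\|. \tag{23}
$$

Since $\int_{Mh<|\xi|<w}(\omega\zeta_1)^{-2}d\xi\lesssim h^2(M^{-2}+L^{-1})$, Cauchy–Schwarz shows that

$$
\|\sigma1_{I_M^c}\|_*\lesssim(M^{-1}+L^{-1/2})\,h\|\sigma\|. \tag{24}
$$

Let $\bar b(\theta)$ be the average of $b$ over the disc $|\xi|<Mh$, and put $f=n_0\bar b$. By (22), $\varrho$ varies on each disc by a factor bounded in terms of $M$. Poincaré's inequality on these discs, followed by (21) and (22), gives

$$
\|\sigma-fP\|_{L^2(I_M)}=o(\|\sigma\|).
$$

In particular, $\|f\|\lesssim h\|\sigma\|$ for small $h$, with a constant independent of $M$. On $I_M$ the norm $\|\cdot\|_*$ is at most $CMh\|\cdot\|$. Outside $I_M$ we use (24) and the Gaussian decay of $P$. Letting $M\to\infty$ sufficiently slowly, we conclude that

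$$
\|\sigma-fP\|_*=o(h\|\sigma\|).
$$

With (19) and (23), this verifies all hypotheses of Lemma 4(i) for $\sigma/(h\|\sigma\|)$. By (9) and (19), its limiting profiles satisfy

$$
\sum_\pm\|F_\pm\|^2=2\pi,\qquad\sum_\pm q_0(F_\pm)\le2\pi\lambda .
$$

But $q_0(F)\ge\|F\|^2$ for every $F$, so $\lambda\ge1$, a contradiction. The positive ground state is therefore unique, and it inherits every reflection symmetry of $E$. This proves (d). ∎

## V. Summary and concluding remarks

We have derived the symmetry breaking observed in Ref. [1] from the three-dimensional GP functional. In a thin ring, the two-peak state survives below $a_{dd}$ by the amount in Eq. (1). Beyond that point all but a vanishing fraction of the atoms occupy one peak.

The limiting transition is first order. Equation (4) gives $e(\lambda)\sim(1-\lambda)/(4\sqrt\pi)$ as $\lambda\uparrow1$, while a Gaussian trial function gives $e(\lambda)\le(1-\lambda)/(2\sqrt\pi)$ for $\lambda>1$. The energy thus has a corner at the threshold. The profiles also change character: the symmetric peaks have $Y^{-2}$ tails, as in the local-density picture [5], whereas the single peak has compact support. That picture omits the term $F'^2$, which produces the shift of the threshold away from $a_{dd}$.

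The trap of Ref. [1] has $R\approx11.5\,\mu$m, $l_r\approx3.2\,\mu$m and $l_z\approx1.45\,\mu$m. With $a_{dd}\approx15\,a_B$, Eq. (1) gives $a_c\approx11\,a_B$, against the reported $12$–$13\,a_B$. Since $h\approx0.19$ and $G\approx88$ are far from the asymptotic regime, this is only an order-of-magnitude comparison.

The results concern the mean-field ground state, without the Lee–Huang–Yang correction, and do not cover vortex states. They give no convergence rate and do not resolve the window $\delta=\delta_h(1+o(1))$. For $h^{1/3}\ll G\lesssim h^{-1/5}$, the symmetry of the two-peak phase is established in the asymptotic sense of part (b).
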